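# A short proof of the large deviation principle for the 3D stochastic primitive equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Zhai and Zhang established a small-noise large deviation principle in $C([0,T];V)\cap L^2(0,T;D(A))$ for the 3D primitive equations with multiplicative noise. We give a short proof under the same hypotheses. One deterministic stability inequality gives uniqueness for the skeleton equation, compactness of the level sets, and all the control needed on the stochastic solution. Both large deviation bounds then follow, in non-asymptotic form, from a change of measure. The global $H^1$ bound for the skeleton equation is proved in full.

## 1. Introduction

### 1.1 The theorem

Let $D\subset\mathbb R^2$ be a smooth bounded domain, let $\mathcal O=D\times(-1,0)$, and fix $T>0$. The operators $\nabla,\operatorname{div},\Delta$ are horizontal, and $\nabla_3,\Delta_3$ are three-dimensional. We write $\|\cdot\|_p$ for the norm of $L^p(\mathcal O)$ and $(f,g)=\int_{\mathcal O}f\cdot g$. Put
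$$\bar u=\int_{-1}^0u\,dz,\qquad w(v)=-\int_{-1}^z\operatorname{div}v\,dz',\qquad N(v,u)=(v\cdot\nabla)u+w(v)u_z .$$
The horizontal velocity $v$ and the temperature $\theta$ satisfy
$$\begin{aligned}
dv+\Big(-\Delta_3v+N(v,v)+f_0v^\perp+\nabla p-\int_{-1}^z\nabla\theta\,dz'\Big)dt&=\sqrt\varepsilon\,\psi_1(t,v,\theta)\,dW_1,\\
d\theta+\big(-\Delta_3\theta+N(v,\theta)\big)dt&=\sqrt\varepsilon\,\psi_2(t,v,\theta)\,dW_2,
\end{aligned}$$
with $\operatorname{div}\bar v=0$ and $p_z=0$. Here $f_0$ is the Coriolis parameter. The boundary conditions are $v_z=0$ on the top and bottom, $v=0$ on the side, and $\partial_n\theta=0$ on $\partial\mathcal O$.

Let $\Pi_D$ be the Leray projection of $L^2(D)^2$. Then
$$\Pi u=u-\bar u+\Pi_D\bar u$$
is the orthogonal projection onto $H_1=\{v\in L^2(\mathcal O)^2:\operatorname{div}\bar v=0,\ \bar v\cdot n|_{\partial D}=0\}$. Let $H=H_1\times L^2(\mathcal O)$, and let $V$ consist of the $(v,\theta)\in H\cap H^1(\mathcal O)^3$ with $v=0$ on the side. For $Y=(v,\theta)$ set
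$$AY=(A_1v,A_2\theta)=(-\Pi\Delta_3v,\ \theta-\Delta_3\theta),\qquad B(Y)=(\Pi N(v,v),\ N(v,\theta)),$$
$$GY=\Big(\Pi\Big[f_0v^\perp-\int_{-1}^z\nabla\theta\,dz'\Big],\ -\theta\Big).$$
The domain $D(A)$ consists of the $H^2$ elements of $V$ that satisfy the boundary conditions. We have added $\theta$ to $A$ and subtracted it in $G$, so that $A$ is invertible. The system becomes
$$dY^\varepsilon+\big(AY^\varepsilon+B(Y^\varepsilon)+GY^\varepsilon\big)dt=\sqrt\varepsilon\,\psi(t,Y^\varepsilon)\,dW,\qquad Y^\varepsilon(0)=Y_0\in V, \tag{1}$$
where $W$ is a cylindrical Wiener process on a separable Hilbert space $U$.

We assume the hypothesis of [DZZ]. The symbol $\mathcal L_2$ denotes Hilbert–Schmidt operators.

**(H0)** The map $\psi$ is continuous in $(t,Y)$ and of linear growth as a map $H\to\mathcal L_2(U,H)$, as a map $V\to\mathcal L_2(U,V)$, and as a map $V\to\mathcal L_2(U,D(A))$. In the first two cases it is Lipschitz in $Y$. All constants are uniform in $t$.

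Let $\mathcal X_t=C([0,t];V)\cap L^2(0,t;D(A))$ and $\mathcal X=\mathcal X_T$, with
$$\|X\|_{\mathcal X_t}^2=\sup_{s\le t}\|X(s)\|_V^2+\int_0^t\|AX\|_2^2\,ds,\qquad \|X\|_V=\|A^{1/2}X\|_2 .$$
As in [DZZ], the process $Y^\varepsilon$ is supplied by the well-posedness theorem of [DGTZ]: on every stochastic basis, (1) has a unique adapted solution with paths in $\mathcal X$. By uniqueness we may take the filtration to be the augmented filtration of $W$. We use no estimate from [DGTZ].

For $h\in L^2(0,T;U)$, the *skeleton equation* is
$$Y'+AY=F_h(Y):=-B(Y)-GY+\psi(t,Y)h,\qquad Y(0)=Y_0. \tag{2}$$
Put $\mathcal E(h)=\frac12\int_0^T|h|_U^2\,dt$ and $\mathcal B_a=\{h:\mathcal E(h)\le a\}$.

**Theorem.** *Assume (H0) and let $Y_0\in V$. For every $h$, equation (2) has a unique solution $Y_h\in\mathcal X$. The family $(Y^\varepsilon)$ satisfies the large deviation principle on $\mathcal X$, with speed $1/\varepsilon$ and good rate function*
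$$I(X)=\inf\{\mathcal E(h):Y_h=X\},\qquad\inf\emptyset=\infty .$$
*More precisely, for each $a>0$ the set $\Phi_a=\{Y_h:h\in\mathcal B_a\}$ is compact, and there is $\kappa<\infty$ such that for all $\varepsilon>0$, $\delta\in(0,1)$ and $h\in\mathcal B_a$,*
$$\mathbb P\big(\|Y^\varepsilon-Y_h\|_{\mathcal X}\le\delta\big)\ge\Big(\frac12-\frac{\kappa\varepsilon}{\delta^2}\Big)e^{-\mathcal E(h)/\varepsilon}, \tag{3}$$
$$\mathbb P\big(\operatorname{dist}_{\mathcal X}(Y^\varepsilon,\Phi_a)>\delta\big)\le e^{\kappa a/\delta^2}\,e^{-a/\varepsilon}. \tag{4}$$
*The constant $\kappa$ can be chosen uniformly for $Y_0$ in bounded subsets of $V$.*

### 1.2 Previous proofs

The large deviation principle is the main theorem of Dong, Zhai and Zhang [DZZ]. They verify the weak convergence criterion of Budhiraja and Dupuis [BD]. For the skeleton equation they follow the $L^6$ method of Cao and Titi [CT], quoting its estimates of the nonlinear terms. They then prove compactness through fractional Sobolev spaces in time, identify the limit, and upgrade the convergence. Their stochastic step uses a second-moment bound in $\mathcal X$ for the controlled equation, Skorokhod's representation theorem, and a repetition of the deterministic analysis. Slavík [S] extended this approach to gradient-dependent noise.

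The most streamlined approach we know is due to Theewis [Th], building on [BD] and [TV]. It reduces the principle to well-posedness and two global a priori bounds: one for the skeleton equation, and one in probability for the controlled stochastic equation. Agresti and Theewis [AT] prove both bounds for the horizontally periodic primitive equations with transport noise. They point out that only very weak tail bounds are available for the strong norm of the solution. Shen, Li and Sun [SLS] treat jump noise, again by the Cao–Titi estimates and weak convergence. These later papers cover noises that we do not consider.

### 1.3 What is new

The contribution is the proof, which also yields the explicit bounds (3) and (4).

1. **No global stochastic estimate is needed.** We stop $Y^\varepsilon$ when it leaves a ball slightly larger than one containing the skeleton paths. The deterministic bound then does the work of both a priori bounds of [Th, AT].
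2. **One inequality replaces the convergence arguments.** The stability inequality (17) gives uniqueness, compactness of $\Phi_a$, and the comparison of $Y^\varepsilon$ with $Y_h$. We need no tightness, Skorokhod representation, or passage to the limit in the nonlinearity.
3. **No large deviation theorem is quoted.** Girsanov's theorem and Itô's representation theorem replace the variational formula and the Laplace principle.
4. **The global deterministic bound is short and complete.** It uses no equation for $v-\bar v$, no $L^6$ or $L^{10}$ estimates, and only the Hilbert space theory of the Stokes operator.

Several ingredients are known ideas. Section 3 exploits the two-dimensionality of the pressure, as in [CT]. Estimating the full velocity together with the pressure goes back to Kobelkov [Ko] and Kukavica and Ziane [KZ]; see also [CLT, DGTZ]. Hieber and Kashiwabara [HK] pair an $L^4$ estimate with an $L^2$ estimate of $\nabla p$.

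The change of measure in the lower bound is classical [FW]. The upper bound uses Föllmer's drift [F, L], which also underlies the formula of [BD]. Comparison with the skeleton driven by the same random control appears in [MSZ], and related exponential estimates appear in [BFZ].

## 2. Tools

Fix $a>0$. Constants may depend on $D$, $T$, $f_0$, $a$, the constants in (H0), and an upper bound for $\|Y_0\|_V$. They never depend on $\varepsilon$, $\delta$, the control, or the times $t,\tau\le T$.

### 2.1 Standard linear facts

Expand in the functions $\cos(j\pi z)$. Then $A_1$ acts on the mode $j=0$ as the two-dimensional Stokes operator, and on each mode $j\ge1$ as $-\Delta+j^2\pi^2$ with Dirichlet conditions. Similarly, $A_2$ acts as $1-\Delta+j^2\pi^2$ with Neumann conditions.

By two-dimensional elliptic regularity (see [Te] for the Stokes operator), $A$ is positive and self-adjoint, and $\|\cdot\|_V$ and $\|A\cdot\|_2$ are equivalent to the $H^1$ and $H^2$ norms. The expansion also shows that $A_1$ commutes with $v\mapsto\bar v$, and that
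$$(A_1v,-v_{zz})=\|\nabla_3v_z\|_2^2\qquad(v\in D(A_1)). \tag{5}$$

For $x\in V$ and $f\in L^2(0,t;H)$, the problem $u'+Au=f$, $u(0)=x$ has a unique solution in $\mathcal X_t$. We write it as $u=Sx+Kf$, where $(Sx)(s)=e^{-sA}x$. It satisfies
$$\frac d{ds}\|u\|_V^2+2\|Au\|_2^2=2(f,Au),\qquad\text{hence}\qquad\|u\|_{\mathcal X_t}^2\le2\|x\|_V^2+2\int_0^t\|f\|_2^2 . \tag{6}$$
We use the same notation for the two components separately.

If $\sigma$ is a bounded predictable $\mathcal L_2(U,V)$-valued process, the solution of $dZ+AZ\,dt=\sigma\,dW$, $Z(0)=0$ has paths in $\mathcal X$, and
$$\mathbb E\|Z\|_{\mathcal X}^2\le C\,\mathbb E\int_0^T\|\sigma\|_{\mathcal L_2(U,V)}^2\,dt \tag{7}$$
with an absolute constant $C$. This is the usual energy estimate in the Gelfand triple $D(A)\subset V\subset H$; see [LR, Chapter 4].

### 2.2 The nonlinearity

Let $v\in D(A_1)$. The field $(v,w(v))$ lies in $H^1$, is divergence free, and is tangent to $\partial\mathcal O$. Therefore
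$$(N(v,u),u)=0\qquad\text{for all }u\in H^1(\mathcal O). \tag{8}$$

Define the norms
$$\|u\|_*=\Big(\int_{-1}^0\|u(\cdot,z)\|_{L^4(D)}^2\,dz\Big)^{1/2},\qquad[u]=\|u\|_*+\|\nabla_3u\|_* .$$
Apply Ladyzhenskaya's inequality $\|u\|_{L^4(D)}^2\le C\|u\|_{L^2(D)}\|u\|_{H^1(D)}$ on each horizontal slice. This gives
$$\|u\|_*^2\le C\|u\|_2\|u\|_{H^1},\qquad[X]^2\le C\|X\|_V\|AX\|_2,\qquad\int_0^t[X]^4\le C\|X\|_{\mathcal X_t}^4 . \tag{9}$$
Integration in $z$ shows that, on every slice, the $L^4(D)$ norms of $v$ and $w(v)$ are at most $C[v]$. By Hölder's inequality on slices,
$$\|w(v)u_z\|_2\le C[v]\,\|u_z\|_*,\qquad\|N(v,u)\|_2\le C[v][u]. \tag{10}$$
Since $N$ is bilinear and $G:V\to H$ is bounded, (10) and (H0) give
$$\|F_h(X)-F_h(Y)\|_2\le C\big([X]+[Y]\big)[X-Y]+C\big(1+|h|_U\big)\|X-Y\|_V . \tag{11}$$
In particular, $F_h$ maps $\mathcal X_\tau$ into $L^2(0,\tau;H)$. So (2) is equivalent to $Y=SY_0+KF_h(Y)$.

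### 2.3 A Gronwall lemma

**Lemma 1.** *Let $X=Z+Kf$, where $Z\in\mathcal X_\tau$ and $f\in L^2(0,\tau;H)$. Suppose that $\|f\|_2\le\alpha[X]+\beta\|X\|_V$ with $\alpha\in L^4(0,\tau)$ and $\beta\in L^2(0,\tau)$. Then*
$$\|X\|_{\mathcal X_\tau}\le2\|Z\|_{\mathcal X_\tau}\exp\Big(C\int_0^\tau(\alpha^4+\beta^2)\Big).$$
*The same holds for a single component.*

*Proof.* By (6), $\|X\|_{\mathcal X_t}^2\le2\|Z\|_{\mathcal X_\tau}^2+4\int_0^t\|f\|_2^2$ for $t\le\tau$. By (9) and Young's inequality,
$$4\|f\|_2^2\le\tfrac12\|AX\|_2^2+C(\alpha^4+\beta^2)\|X\|_V^2 .$$
Absorbing the first term, we get
$$\|X\|_{\mathcal X_t}^2\le4\|Z\|_{\mathcal X_\tau}^2+C\int_0^t(\alpha^4+\beta^2)\|X\|_{\mathcal X_s}^2\,ds .$$
Gronwall's inequality finishes the proof. ∎

## 3. The global deterministic bound

**Proposition 2.** *There is a constant $R\ge\|Y_0\|_V$ such that every solution $Y\in\mathcal X_\tau$ of (2), with $h\in\mathcal B_a$ and $\tau\le T$, satisfies $\|Y\|_{\mathcal X_\tau}\le R$.*

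*Proof.* Write $Y=(v,\theta)$, $w=w(v)$, $N=N(v,v)$, and
$$g=(g_1,g_2)=\psi(t,Y)h-GY,\qquad J=\big\|\,|v|\,|\nabla_3v|\,\big\|_2 .$$
As in (10), $J\le C[v]^2$, so $J\in L^2(0,\tau)$. The main task is to bound $\int_0^\tau J^2$ uniformly.

We have $Y'\in L^2(0,\tau;H)$. Together with $v\in C([0,\tau];L^6)$, this justifies the chain rule in Step 3. The chain rule in Step 4 holds mode by mode in the cosine expansion.

*Step 1: energy.* By (H0), $\|g\|_2\le C\|Y\|_V+C(1+\|Y\|_2)|h|_U$. By (8),
$$\frac d{dt}\|Y\|_2^2+2\|Y\|_V^2=2(g,Y)\le\|Y\|_V^2+C(1+|h|_U)(1+\|Y\|_2^2).$$
Gronwall's inequality, followed by the bound on $g$, gives
$$\sup_{t\le\tau}\|Y\|_2^2+\int_0^\tau\big(\|Y\|_V^2+\|g\|_2^2\big)\le C. \tag{12}$$

*Step 2: pressure.* The velocity equation $v_t+A_1v+\Pi N=g_1$ can be written as
$$v_t-\Delta_3v+N+q=g_1,\qquad q=(1-\Pi)(\Delta_3v-N)=(1-\Pi_D)(\Delta\bar v-\bar N). \tag{13}$$
Here we used $\overline{v_{zz}}=0$. The pressure gradient $q$ does not depend on $z$.

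Integration by parts in $z$ gives $\overline{wv_z}=\overline{v\operatorname{div}v}$, so $\|\bar N\|_2\le CJ$. Hence $\|q\|_2\le C\|A_1\bar v\|_2+CJ$. Now apply (6) to the averaged equation $\bar v_t+A_1\bar v=\bar g_1-\Pi\bar N$, and use (12). For some constant $C_0>0$,
$$\int_0^t\|q\|_2^2\le C+C_0\int_0^tJ^2\qquad(t\le\tau). \tag{14}$$

*Step 3: the $L^4$ norm.* Let $\varphi=|v|^2$. It vanishes on the side, so Poincaré's inequality gives $\|\varphi\|_{H^1}\le CJ$. Test (13) with $\varphi v$. By (8) and the boundary conditions,
$$(N,\varphi v)=\tfrac12(N(v,\varphi),\varphi)=0,\qquad(-\Delta_3v,\varphi v)=J^2+\tfrac12\|\nabla_3\varphi\|_2^2 .$$
Therefore
$$\frac14\frac d{dt}\|v\|_4^4+J^2\le|(g_1,\varphi v)|+|(q,\varphi v)| .$$
Since $H^1\subset L^4$, the first term satisfies
$$|(g_1,\varphi v)|\le\|g_1\|_2\|\varphi\|_4\|v\|_4\le\tfrac14J^2+C\|g_1\|_2^2\|v\|_4^2 .$$
For the second term we use that $q$ is independent of $z$. Apply Hölder's inequality on slices, then (9) and (12), and then Young's inequality with exponents $2,4,4$:
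$$\begin{aligned}
|(q,\varphi v)|&\le\|q\|_2\|\varphi\|_*\|v\|_*\le C\|q\|_2\,J^{1/2}\,\|v\|_4\|v\|_V^{1/2}\\
&\le\frac1{4C_0}\|q\|_2^2+\frac14J^2+C\|v\|_V^2\|v\|_4^4 .
\end{aligned}$$
Integrate in time and absorb the $q$ term using (14). This gives
$$\|v(t)\|_4^4+\int_0^tJ^2\le C+C\int_0^t\big(\|g_1\|_2^2+\|v\|_V^2\big)\big(1+\|v\|_4^4\big).$$
By (12) and Gronwall's inequality,
$$\int_0^\tau J^2\le C. \tag{15}$$

*Step 4: the vertical derivative.* The field $v_{zz}$ has zero vertical mean, so it lies in $H_1$. Test the velocity equation with $-v_{zz}$. By (8) with $u=v_z$,
$$|(wv_z,v_{zz})|=|((v\cdot\nabla)v_z,v_z)|\le J\|\nabla v_z\|_2 .$$
Together with (5), this gives
$$\frac12\frac d{dt}\|v_z\|_2^2+\|\nabla_3v_z\|_2^2=(N-g_1,v_{zz})\le\big(2J+\|g_1\|_2\big)\|\nabla_3v_z\|_2 .$$
By (12) and (15), $\sup_{t\le\tau}\|v_z\|_2^2+\int_0^\tau\|\nabla_3v_z\|_2^2\le C$. Then (9) gives $\int_0^\tau\|v_z\|_*^4\le C$.

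*Step 5: conclusion.* Apply Lemma 1 to $v$, with
$$Z=Sv_0+K\big(g_1-\Pi(v\cdot\nabla)v\big),\qquad f=-\Pi(wv_z).$$
By (6), (12) and (15), $\|Z\|_{\mathcal X_\tau}\le C$. By (10) we may take $\alpha=C\|v_z\|_*$ and $\beta=0$. Step 4 now gives $\|v\|_{\mathcal X_\tau}\le C$, and so $\int_0^\tau[v]^4\le C$ by (9).

Finally, apply Lemma 1 to $\theta$, with $Z=S\theta_0+Kg_2$, $f=-N(v,\theta)$, $\alpha=C[v]$ and $\beta=0$. This gives $\|\theta\|_{\mathcal X_\tau}\le C$. ∎

## 4. Stability, existence and compactness

We say that $X\in\mathcal X_\tau$ has *defect $Z$ for the control $h$* if
$$X=SY_0+KF_h(X)+Z\qquad\text{on }[0,\tau]. \tag{16}$$

**Lemma 3 (stability).** *There is a constant $L$ with the following property. Let $h\in\mathcal B_a$, and let $Y\in\mathcal X_\tau$ solve (2). If $X$ has defect $Z$ for $h$ and $\|X\|_{\mathcal X_\tau}\le R+1$, then*
$$\|X-Y\|_{\mathcal X_\tau}\le L\|Z\|_{\mathcal X_\tau}. \tag{17}$$

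*Proof.* We have $X-Y=Z+K(F_h(X)-F_h(Y))$. By (11), Lemma 1 applies with $\alpha=C([X]+[Y])$ and $\beta=C(1+|h|_U)$. By (9) and Proposition 2, $\int_0^\tau(\alpha^4+\beta^2)\le C$. ∎

**Lemma 4.** *For $h\in\mathcal B_a$, equation (2) has a unique solution $Y_h\in\mathcal X$. The map $h\mapsto Y_h$ is continuous from $\mathcal B_a$, with the weak topology, to $\mathcal X$.*

*Proof.* Uniqueness on any interval $[0,\tau]$ follows from Proposition 2 and (17) with $Z=0$.

*Existence.* Let $X_0=SY_0$ and $\Gamma X=X_0+KF_h(X)$. Consider the closed ball of radius $r$ about $X_0$ in $\mathcal X_\tau$. By (6), (9) and (11), the Lipschitz constant of $\Gamma$ on this ball is at most
$$C\Big(r+\big\|[X_0]\big\|_{L^4(0,\tau)}+\big\|1+|h|_U\big\|_{L^2(0,\tau)}\Big).$$
Choose $r$, and then $\tau$, so small that this is at most $1/2$ and $\|KF_h(X_0)\|_{\mathcal X_\tau}\le r/2$. Then $\Gamma$ is a contraction of the ball into itself, which gives a local solution.

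Let $\tau^*\le T$ be the supremum of the existence times. By Proposition 2, (9) and (11), $F_h(Y)\in L^2(0,\tau^*;H)$. So $Y=X_0+KF_h(Y)$ extends to an element of $\mathcal X_{\tau^*}$. If $\tau^*<T$, the local construction started from $Y(\tau^*)$ would extend it further. Hence $\tau^*=T$.

*Continuity.* The weak topology on $\mathcal B_a$ is compact and metrizable. Let $h_n\rightharpoonup h$ in $\mathcal B_a$. For the control $h_n$, the fixed path $Y_h$ has defect
$$Z_n=Kf_n,\qquad f_n=\psi(\cdot,Y_h)(h-h_n).$$
By (17), $\|Y_h-Y_{h_n}\|_{\mathcal X}\le L\|Z_n\|_{\mathcal X}$. It remains to show that $Z_n\to0$.

Since $\psi(\cdot,Y_h)$ is bounded in $\mathcal L_2(U,V)$, we have $f_n\rightharpoonup0$ in $L^2(0,T;V)$. By (6) and linearity, $(Z_n)$ is bounded in $\mathcal X$, and $Z_n(t)\rightharpoonup0$ in $V$ for each $t$. Rellich's theorem and dominated convergence give $Z_n\to0$ in $L^2(0,T;H)$. Since $\|Z_n\|_V^2\le\|Z_n\|_2\|AZ_n\|_2$, also $Z_n\to0$ in $L^2(0,T;V)$. The identity in (6) now gives
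$$\|Z_n\|_{\mathcal X}^2\le3\int_0^T\|f_n\|_V\|Z_n\|_V\,dt\longrightarrow0 .\qquad∎$$

It follows that $\Phi_a$ is compact. Since $a>0$ was arbitrary, every level set $\{I\le b\}=\bigcap_{a>b}\Phi_a$ is compact, so $I$ is a good rate function. Also, $h\mapsto Y_h$ is norm continuous on $L^2(0,T;U)$. Thus $Y_h$ is a random variable whenever $h$ is.

## 5. The large deviation bounds

We use two classical facts.

**Girsanov's theorem** [DPZ, Chapter 10]. Let $h$ be a predictable $U$-valued process with $\mathcal E(h)<\infty$ almost surely. Suppose that
$$\rho=\exp\Big(\varepsilon^{-1/2}\int_0^T\langle h,dW\rangle-\varepsilon^{-1}\mathcal E(h)\Big) \tag{18}$$
has mean one. We then call $h$ *admissible*. Under the equivalent measure $d\mathbb Q=\rho\,d\mathbb P$, the process $\widetilde W=W-\varepsilon^{-1/2}\int_0^\cdot h\,dt$ is a cylindrical Wiener process. In terms of $\widetilde W$, formula (18) reads
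$$\varepsilon\log\rho=\mathcal E(h)+\sqrt\varepsilon\,\xi,\qquad\xi=\int_0^T\langle h,d\widetilde W\rangle . \tag{19}$$

**Itô's representation theorem** [RY, Chapter V]. Every real $\rho\in L^2(\Omega,\mathcal F_T)$ equals $\mathbb E\rho+\int_0^T\langle k,dW\rangle$ for some predictable $k$ with $\mathbb E\int_0^T|k|_U^2\,dt<\infty$. The cylindrical case follows from the finite-dimensional one: condition on the first $n$ coordinates of $W$, and let $n\to\infty$ using Itô's isometry.

The next lemma is the only estimate on the stochastic equation that we need.

**Lemma 5.** *There is a constant $\kappa$ such that for all $\varepsilon>0$, $\delta\in(0,1)$ and admissible $h$,*
$$\mathbb Q\big(h\in\mathcal B_a,\ \|Y^\varepsilon-Y_h\|_{\mathcal X}>\delta\big)\le\kappa\varepsilon/\delta^2 .$$

*Proof.* The process $t\mapsto\|Y^\varepsilon\|_{\mathcal X_t}$ is continuous and adapted, and it starts at $\|Y_0\|_V\le R$. Let
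$$\tau=T\wedge\inf\{t:\|Y^\varepsilon\|_{\mathcal X_t}\ge R+1\}.$$
Then $\|Y^\varepsilon\|_{\mathcal X_\tau}\le R+1$, with equality if $\tau<T$. Under $\mathbb Q$, let $Z$ solve
$$dZ+AZ\,dt=\sqrt\varepsilon\,1_{[0,\tau]}\,\psi(t,Y^\varepsilon)\,d\widetilde W,\qquad Z(0)=0 .$$
By (7) and the linear growth of $\psi$ in $V$, we have $\mathbb E_{\mathbb Q}\|Z\|_{\mathcal X}^2\le C\varepsilon$.

Substitute $\sqrt\varepsilon\,dW=h\,dt+\sqrt\varepsilon\,d\widetilde W$ in (1). On $[0,\tau]$, the difference $u=Y^\varepsilon-Z$ then solves $u'+Au=F_h(Y^\varepsilon)$ with $u(0)=Y_0$. So, for almost every $\omega$, the path $Y^\varepsilon(\omega)$ has defect $Z(\omega)$ for the control $h(\omega)$ on $[0,\tau(\omega)]$.

Suppose that $h(\omega)\in\mathcal B_a$ and $L\|Z(\omega)\|_{\mathcal X}\le\delta$. By (17), $\|Y^\varepsilon-Y_h\|_{\mathcal X_\tau}\le\delta$. Hence $\|Y^\varepsilon\|_{\mathcal X_\tau}\le R+\delta<R+1$, which forces $\tau=T$. Up to a null set, the event in the lemma is therefore contained in $\{L\|Z\|_{\mathcal X}>\delta\}$. Chebyshev's inequality gives the claim with $\kappa=CL^2$. ∎

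**Proof of the lower bound (3).** A deterministic $h\in\mathcal B_a$ is admissible. The variable $\xi$ is a centred Gaussian under $\mathbb Q$, so $\mathbb Q(\xi\le0)\ge\frac12$. By (19), $\rho^{-1}\ge e^{-\mathcal E(h)/\varepsilon}$ on $\{\xi\le0\}$. Using Lemma 5,
$$\begin{aligned}
\mathbb P\big(\|Y^\varepsilon-Y_h\|_{\mathcal X}\le\delta\big)&\ge e^{-\mathcal E(h)/\varepsilon}\,\mathbb Q\big(\xi\le0,\ \|Y^\varepsilon-Y_h\|_{\mathcal X}\le\delta\big)\\
&\ge e^{-\mathcal E(h)/\varepsilon}\Big(\frac12-\frac{\kappa\varepsilon}{\delta^2}\Big).\qquad∎
\end{aligned}$$

**Proof of the upper bound (4).** The idea is that conditioning on the rare event adds a drift to $W$, and by Lemma 5 this drift must usually have energy larger than $a$.

Let $\Lambda=\{\operatorname{dist}_{\mathcal X}(Y^\varepsilon,\Phi_a)>\delta\}$ and $m=\mathbb P(\Lambda)$. We may assume $m>0$. For $\eta\in(0,1)$, put
$$\rho=\eta+(1-\eta)\,1_\Lambda/m,\qquad d\mathbb Q=\rho\,d\mathbb P .$$
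Then $\mathbb E\rho=1$, $\eta\le\rho\le1/m$ and $\mathbb Q(\Lambda)\ge1-\eta$. Write
$$\rho_t=\mathbb E[\rho\mid\mathcal F_t]=1+\int_0^t\langle k,dW\rangle,\qquad h_t=\sqrt\varepsilon\,k_t/\rho_t .$$
Itô's formula for $\log\rho_t$ gives (18), so $h$ is admissible. Since $\eta\le\rho_t\le1/m$, we have $\mathbb E_{\mathbb Q}\mathcal E(h)<\infty$, and hence $\mathbb E_{\mathbb Q}\xi=0$. By (19),
$$\varepsilon\log\frac1m\ \ge\ \varepsilon\,\mathbb E_{\mathbb Q}\log\rho\ =\ \mathbb E_{\mathbb Q}\mathcal E(h)\ \ge\ a\,\mathbb Q(h\notin\mathcal B_a).$$
On $\Lambda\cap\{h\in\mathcal B_a\}$ we have $Y_h\in\Phi_a$, and so $\|Y^\varepsilon-Y_h\|_{\mathcal X}>\delta$. By Lemma 5,
$$\mathbb Q(h\notin\mathcal B_a)\ge\mathbb Q(\Lambda)-\kappa\varepsilon/\delta^2\ge1-\eta-\kappa\varepsilon/\delta^2 .$$
Combine the last two displays and let $\eta\to0$. This gives $\varepsilon\log(1/m)\ge a(1-\kappa\varepsilon/\delta^2)$, which is (4). ∎

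**End of the proof of the Theorem.** Section 4 showed that $Y_h$ is well defined and that $I$ is a good rate function.

Let $O\subset\mathcal X$ be open and let $Y_h\in O$. Apply (3) with $a>\mathcal E(h)$, and with $\delta$ so small that the closed $\delta$-ball about $Y_h$ lies in $O$. This gives $\liminf_{\varepsilon\to0}\varepsilon\log\mathbb P(Y^\varepsilon\in O)\ge-\mathcal E(h)$. Optimizing over $h$,
$$\liminf_{\varepsilon\to0}\varepsilon\log\mathbb P(Y^\varepsilon\in O)\ge-\inf_OI .$$

Let $M\subset\mathcal X$ be closed and let $0<a<\inf_MI$. The compact set $\Phi_a$ is disjoint from $M$, so their distance exceeds some $\delta\in(0,1)$. By (4), $\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P(Y^\varepsilon\in M)\le-a$. Letting $a\uparrow\inf_MI$ gives
$$\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P(Y^\varepsilon\in M)\le-\inf_MI .$$
If $\inf_MI=0$, this inequality is trivial.

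Finally, $R$, $L$ and $\kappa$ depend on $Y_0$ only through an upper bound for $\|Y_0\|_V$. ∎

**Remark.** Lemma 5 uses $Y^\varepsilon$ only until it leaves a fixed ball. So (3) and (4) hold, with the same proof, for a solution known only up to the explosion time of $\|Y^\varepsilon\|_{\mathcal X_t}$, if exploded paths are placed at infinite distance from $\mathcal X$. The global theorem of [DGTZ] thus serves only to make $Y^\varepsilon$ an $\mathcal X$-valued random variable. From (H0), our estimates used only the Lipschitz and growth bounds in $H$ and the growth bound in $V$.
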